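# Analyticity and sharp Hölder regularity of the free boundary in the fractional obstacle problem with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the obstacle problem for $(-\Delta)^s+b(x)\cdot\nabla+c(x)$. For every $s\in(1/2,1)$ we prove that the regular free boundary is smooth if the data are smooth, and real analytic if the data are analytic. The same holds in the critical case $s=1/2$ with constant drift. For $s>1/2$, $C^s$ coefficients and a $C^{3s}$ obstacle, we prove that the regular free boundary is $C^{2s}$, and that this exponent is optimal. The main tool is that boundary Harnack quotients depend holomorphically on small Lipschitz deformations of the domain.

## 1. Introduction

Let $n\ge2$ and $0<s<1$. Let $K\in C^\infty(\mathbb R^n\setminus\{0\})$ be positive, even and homogeneous of degree $-n-2s$. Put
$$Av(x)=\mathrm{p.v.}\int_{\mathbb R^n}(v(x)-v(z))K(z-x)\,dz,\qquad L=A+b(x)\cdot\nabla+c(x).$$
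The symbol $m(\xi)$ of $A$ is homogeneous of degree $2s$, and is smooth and positive for $\xi\ne0$. The main example is $A=(-\Delta)^s$. **If $s<1/2$, we assume $b\equiv0$.** We study the free boundary $\Gamma=\partial\{u>\varphi\}$ in the problem
$$\min\{Lu,\ u-\varphi\}=0.\tag{1.1}$$

### Known results

Garofalo, Petrosyan, Pop and Smit Vega Garcia [GPPS] considered $A=(-\Delta)^s$ with
$$s>\tfrac12,\qquad b,c\in C^s(\mathbb R^n),\qquad\varphi\in C^{3s}(\mathbb R^n),\qquad u\in C^{1+s}(\mathbb R^n).\tag{1.2}$$
They proved that $\Gamma$ is $C^{1+\gamma}$ near regular points, for an unspecified $\gamma>0$. This extended the driftless result of [CSS]. The strongest other results known to me are the following.

* **Subcritical drift.** Kukuljan [Ku] proved that the regular free boundary is $C^\infty$ when $\varphi$ is smooth, $b$ is *constant*, $c=0$ and $s>1/2$ is *irrational*. His passage from $C^1$ to $C^\infty$ covers general $A$. Irrationality is used to avoid resonances in boundary expansions.
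* **Critical drift.** For $s=1/2$, constant $b$ and $c=0$, Fernández-Real and Ros-Oton [FR1] proved that the regular free boundary is $C^{1+\gamma}$ for some $\gamma>0$. In this case the homogeneity of the solution varies along $\Gamma$.
* **No lower order terms.** For $(-\Delta)^s$, smoothness is proved in [DS, JN], and smoothness and analyticity in [KPS, KRS]. These proofs use the local extension problem. For general $A$, the $C^{1+\gamma}$ regularity is due to [CRS], and higher Hölder and $C^\infty$ regularity to [AR].

### New results

Let $u,\varphi\in L^\infty(\mathbb R^n)$ satisfy (1.1) near $x_0\in\Gamma$. We call $x_0$ **admissible** if:

* **(R0)** $u,\varphi\in C^{1+\beta}$ near $x_0$, for some $\beta>(2s-1)_+$;
* **(R1)** near $x_0$, after a rotation, $\{u>\varphi\}$ is the region above a $C^1$ graph;
* **(R2)** $\limsup_{r\to0}r^{-1-\tau}\sup_{B_r(x_0)}(u-\varphi)>0$ for some $\tau<2s$.

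Regular points are known to be admissible in the following three settings.

1. $A=(-\Delta)^s$ and (1.2) holds. Here $\tau=s$. See [GPPS, Theorem 1.3, Proposition 5.3, Lemma 5.5].
2. $s=1/2$, $b$ is constant and $c=0$. See [FR1, Theorem 1.3, Proposition 3.3].
3. $b=0$ and $c=0$. See [CRS, Theorem 1.1].

In settings 2 and 3 one assumes that $\varphi\in C^{2,1}(\mathbb R^n)$, that $\{\varphi>0\}$ is bounded, and that $u$ solves (1.1) in $\mathbb R^n$ and vanishes at infinity.

Let $\nu$ be the unit normal at $x_0$ pointing into $\{u>\varphi\}$, and set
$$\mu=s\quad\text{if }s\neq\tfrac12,\qquad\quad\mu=\frac12+\frac1\pi\arctan\frac{b(x_0)\cdot\nu}{m(\nu)}\quad\text{if }s=\tfrac12.\tag{1.3}$$

**Theorem 1.** *Let $x_0$ be admissible.*

*(a) If $\sigma>1$, and $b,c\in C^\sigma$ and $\varphi\in C^{\sigma+2s}$ near $x_0$, then for each $\theta<\sigma+2s-\mu$ the free boundary is $C^\theta$ near $x_0$.*

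*(b) If $b,c,\varphi$ are $C^\infty$ near $x_0$, then $\Gamma$ is $C^\infty$ near $x_0$.*

*(c) If $b,c,\varphi$ are real analytic near $x_0$, and $K$ is real analytic in $\mathbb R^n\setminus\{0\}$, then $\Gamma$ is real analytic near $x_0$.*

*In particular, these statements hold at every regular point in settings 1–3.*

The second theorem gives the optimal exponent in the main theorem of [GPPS], with no additional hypothesis. When $s=2/3$, we read $C^{3s}$ in this theorem as the Zygmund class, which contains $C^2$.

**Theorem 2.** *Assume (1.2).*

*(a) If $x_0$ is admissible with $\tau=s$, then $\Gamma$ is $C^{2s}=C^{1,2s-1}$ near $x_0$.*

*(b) This is optimal. For $L=(-\Delta)^s+1$, every bounded $C^{2s}$ domain equals $\{u>\varphi\}$ for some $u,\varphi$ satisfying (1.1) and (1.2), with $u-\varphi$ comparable to $\operatorname{dist}(\cdot,\{u=\varphi\})^{1+s}$.*

Theorem 1(b) removes both restrictions in [Ku], namely irrational $s$ and constant coefficients. To my knowledge, Theorem 1 is also the first higher regularity result for critical drift, and part (c) is the first analyticity result with a drift or with a general kernel.

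For variable critical drift, and in the other cases outside settings 1–3, admissibility is a hypothesis. We do not treat drift with $s<1/2$.

### Method

The normal to $\Gamma$ is determined by the boundary values of the quotients $\partial_iw/\partial_nw$, where $w=u-\varphi$. We show that such quotients, as elements of $C^\gamma$, depend analytically on a $C^1$ deformation of the boundary. This gain of $\gamma$ derivatives allows us to apply the implicit function theorem. Only growth rates below $2s$ occur, so there are no resonances.

The use of quotients of derivatives goes back to [AC]; see also [DS, AR]. Introducing translations as parameters is a device of Angenent [An], used for thin obstacles in [KRS]. The weighted spaces are in the spirit of [Ma], and the blow-up and Liouville arguments follow the pattern of [RS1].

## 2. Weighted spaces and changes of variables

Write $y=(y',y_n)$ and $H=\{y_n>0\}$. Balls in $\mathbb R^{n-1}=\partial H$ are denoted $B'_r$. Let
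$$L_0=A+b_0\cdot\nabla,$$
where $b_0\in\mathbb R^n$, and $b_0=0$ unless $s=1/2$. Thus $L_0$ is homogeneous of order $2s$. Define $\mu$ by (1.3), with $b_0$ and $\nu=e_n$. Fix exponents with
$$(2s-1)_+<\beta<\mu<\lambda<2s,\qquad0<\alpha<\beta-(2s-1)_+,\qquad2s+\alpha\ne1.\tag{2.1}$$
Note that $2s+\alpha<1+\beta<2$. We use two standard facts.

**(S) Interior Schauder estimate.** If $b\in C^\alpha(B_1)$, $v\in C^{2s+\alpha}(B_1)$ and $(A+b\cdot\nabla)v=F$ in $B_1$, then
$$\|v\|_{C^{2s+\alpha}(B_{1/2})}\le C\Big(\|F\|_{C^\alpha(B_1)}+\|v\|_{L^\infty(B_1)}+\int\frac{|v(x)|\,dx}{(1+|x|)^{n+2s}}\Big).$$
For constant $b$, this holds for distributional solutions whenever the right side is finite, because $m(\xi)+ib\cdot\xi$ is elliptic of order $2s$. The variable case follows by freezing coefficients. See [Ta, Chapter 13] for the underlying Hölder estimates.

**(N) Superposition.** Let $\mathcal A$ be an algebra of functions with bounded $C^k$ or Hölder norm, possibly uniformly in additional parameters. If $G$ is smooth (analytic) near the closure of the range of $a_0\in\mathcal A^N$, then $a\mapsto G\circ a\in\mathcal A$ is smooth (analytic) near $a_0$. This follows by expanding $G(a_0+h)$ by Taylor's formula and using the algebra property.

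### The spaces

For $y,q\in H$ put
$$|v|_{k;y}=\|v(y+y_n\,\cdot)\|_{C^k(B_{1/2})},\qquad\omega_q(y)=\Big(\frac{y_n}{q_n}\Big)^\beta\Big(1+\frac{|y-q|}{q_n}\Big)^{\lambda-\beta}.$$
For complex-valued functions on $H$ define
$$\|v\|_{X_q}=\sup_{y\in H}\frac{|v|_{2s+\alpha;y}}{\omega_q(y)},\qquad\|F\|_{Y_q}=\sup_{y\in H}\frac{y_n^{2s}|F|_{\alpha;y}}{\omega_q(y)},\qquad\|F\|_Z=\sup_{y\in H}y_n^{2s-\lambda}|F|_{\alpha;y}.$$
Replacing the radius $1/2$ by another number in $(0,1)$ gives equivalent norms, uniformly in $q$.

For $q=e_n$ we write $X,Y,\omega$. Each $X_q$ is $X$ with an equivalent norm, and likewise for $Y_q$. Elements of $X$ are extended by zero to continuous functions on $\mathbb R^n$.

Let $T_qy=(q',0)+q_ny$. Then $\omega_q\circ T_q=\omega$. Since $y_n\le q_n+|y-q|$, we also have
$$\|F\|_{Y_q}\le q_n^\lambda\|F\|_Z,\tag{2.2}$$
$$\omega_q(x)\le\omega_q(y)\,(1+|x-y|/y_n)^\lambda.\tag{2.3}$$
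As $\lambda<2s$, inequality (2.3) controls the tail in (S). Hence, for $v$ vanishing outside $H$,
$$\|v\|_X\le C\big(\|L_0v\|_Y+\sup_H|v|/\omega\big).\tag{2.4}$$

Let $\mathcal P$ be the Banach space of linear maps $P:X\to Y$ with
$$\|P\|=\sup_{q\in H}\|P\|_{X_q\to Y_q}<\infty.$$
For a function $a$ on $H$, the definitions give
$$\|v\mapsto av\|\le C\sup_yy_n^{2s}|a|_{\alpha;y},\qquad\|a\,\partial_i\|\le C\sup_yy_n^{2s-1}|a|_{\alpha;y},\tag{2.5}$$
where the second bound requires $s\ge1/2$.

Let $\mathcal D$ be the Banach space of Lipschitz maps $\Psi:\mathbb R^n\to\mathbb R^n$ that are $C^3$ in $H$ and have finite norm
$$|\Psi(0)|+\operatorname{Lip}\Psi+\sup_H\big(y_n|D^2\Psi|+y_n^2|D^3\Psi|\big).$$
If $\|\Psi\|_{\mathcal D}<1/2$, then $\Phi=\mathrm{id}+\Psi$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$. We set $A_\Phi v=(A(v\circ\Phi^{-1}))\circ\Phi$.

**Lemma 2.1.** *The map $\Psi\mapsto A_\Phi$ is smooth from $\{\|\Psi\|_{\mathcal D}<1/2\}$ to $\mathcal P$. It is analytic if $K$ is analytic.*

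*Proof.* Put $\Phi_q=q_n^{-1}\Phi\circ T_q$. Then
$$(A_\Phi v)\circ T_q=q_n^{-2s}A_{\Phi_q}(v\circ T_q),$$
and this rescaling preserves the derivative bounds in the norm of $\mathcal D$. By (2.3), it suffices to work on $B=B_{1/4}(e_n)$, uniformly in $q$, and to estimate $C^\alpha(B)$ norms in terms of
$$N(v)=\|v\|_{C^{2s+\alpha}(B_{1/2}(e_n))}+\int|v(x)|(1+|x|)^{-n-2s}dx.$$

We drop the index $q$ and write $J=\det D\Phi$. Take an even $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. Changing variables gives, for $y\in B$,
$$\begin{aligned}A_\Phi v(y)={}&\frac12\int_{S^{n-1}}\mathrm{p.v.}\!\int_{\mathbb R}\frac{v(y)-v(y+r\xi)}{|r|^{1+2s}}\,\chi(r)\,a(y,r,\xi)\,dr\,d\xi\\&+\int_{\mathbb R^n}\frac{v(y)-v(x)}{|x-y|^{n+2s}}\,(1-\chi(|x-y|))\,\tilde a(y,x)\,dx,\end{aligned}\tag{2.6}$$
where
$$a=K\Big(\int_0^1D\Phi(y+tr\xi)\xi\,dt\Big)J(y+r\xi),\qquad\tilde a=K\Big(\frac{\Phi(x)-\Phi(y)}{|x-y|}\Big)J(x).$$
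The change of variables does not affect the principal value. Indeed, $\Phi^{-1}(B_\varepsilon(\Phi(y)))$ differs from an ellipsoid centred at $y$ by a set of measure $O(\varepsilon^{n+1})$, at distance comparable to $\varepsilon$ from $y$.

Measure $a$ in the $C^2$ norm in $(y,r)$, uniformly in $(q,\xi)$. Measure $\tilde a$ in the $C^1$ norm in $y$, on the support of $1-\chi(|x-y|)$, uniformly in $q$ and almost every $x$. In these norms, the arguments of $K$ are continuous affine functions of $\Psi$, with values in $\{\frac12\le|z|\le\frac32\}$, and $J$ is a polynomial in $\Psi$. By (N), $(a,\tilde a)$ depends smoothly, or analytically, on $\Psi$.

It remains to bound the $C^\alpha(B)$ norm of (2.6) by $C(\|a\|+\|\tilde a\|)N(v)$, for arbitrary $a,\tilde a$. For the second integral this is immediate, because its kernel and the $y$-gradient of its kernel are $O(\|\tilde a\|(1+|x|)^{-n-2s})$.

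In the first integral write $a=a(y,0,\xi)+ra_1(y,r,\xi)$, with $a_1$ bounded in $C^1$. The term containing $a_1$ converges absolutely in $C^\alpha$, since
$$\|v-v(\cdot+r\xi)\|_{C^\alpha(B)}\le C|r|^{\min(1,2s)}N(v).$$
In the other term we symmetrize in $r$. Let $k=\min(1,2s+\alpha)>\alpha$. The second difference $\Delta_rv=2v-v(\cdot+r\xi)-v(\cdot-r\xi)$ satisfies
$$|\Delta_rv(y)-\Delta_rv(\bar y)|\le C|r|^{2s+\alpha}\min\{1,(|y-\bar y|/|r|)^k\}N(v).$$
Integration against $|r|^{-1-2s}dr$ gives $C|y-\bar y|^\alpha N(v)$. The supremum is bounded using $|\Delta_rv|\le C|r|^{2s+\alpha}N(v)$. ∎

In particular, $L_0\in\mathcal P$.

## 3. A holomorphic boundary Harnack principle

On functions of $y_n$ alone, $A$ acts as $m(e_n)(-\partial_n^2)^s$. For $t>0$ one has the classical identities
$$(-\partial_t^2)^st_+^s=0,\qquad(-\partial_t^2)^{1/2}t_+^\mu=\mu\cot(\pi\mu)\,t^{\mu-1}.$$
Hence $p(y)=(y_n)_+^\mu$ solves $L_0p=0$ in $H$. Also $p\in X$. The function $(y_n)_+^\beta$ is a strictly concave function of $p$. By this and homogeneity,
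$$L_0(y_n)_+^\beta=c_\beta\,y_n^{\beta-2s}\quad\text{in }H,\qquad c_\beta>0.\tag{3.1}$$

**Lemma 3.1.** *Let $v\in C(\mathbb R^n)$ vanish outside $H$ and solve $L_0v=0$ in $H$. If $|v(y)|\le C(1+|y|)^\kappa$ with $0\le\kappa<2s$, then $v$ is a multiple of $p$.*

*Proof.* For $b_0=0$ this is the half-space Liouville theorem [RS1, Theorem 4.1]; see also [AR, Theorem 3.10]. So let $s=1/2$. We may assume that $v$ is real.

First suppose that $v=v(t)$, where $t=y_n$. Let $V(t,\zeta)$ be its Poisson extension to $\zeta>0$. Then $G=V_t-iV_\zeta$ is holomorphic in $z=t+i\zeta$. By (S) and boundary estimates for harmonic functions, $G$ is continuous up to $\mathbb R\setminus\{0\}$, and
$$|G(z)|\le C|z|^{-1}(1+|z|)^\kappa.$$
On the negative axis, $\operatorname{Re}G=0$. On the positive axis, $m(e_n)\operatorname{Im}G+(b_0)_n\operatorname{Re}G=0$.

The function $G_0$ obtained in the same way from $t_+^\mu$ is a nonzero multiple of $z^{\mu-1}$, and satisfies the same boundary conditions. So $G/G_0$ is real on $\mathbb R\setminus\{0\}$ and extends by reflection to $\mathbb C\setminus\{0\}$. It is bounded by $C|z|^{-\mu}(1+|z|)^\kappa$, where $\mu,\kappa<1$. It is therefore constant, which proves the lemma in this case.

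Now let $v$ be general. After multiplying $v$ by a cutoff equal to $1$ on $B_2$, we have $|L_0v|\le C$ in $B_1\cap H$. By (3.1), we can compare $\pm v$ there with $C_1(y_n)_+^\beta+C_2(1-\eta)$, where $\eta\in C_c^\infty(B_1)$ is a cutoff equal to $1$ on $B_{1/2}$. This gives $|v|\le C(y_n)_+^\beta$ in $B_{1/2}$. Together with (S), it gives a $C^\beta$ bound in $B_{1/4}$. Applying this to dilations of the original $v$ yields
$$[v]_{C^\beta(B_R)}\le CR^{\kappa-\beta}\qquad(R\ge1).$$

We induct on $\lfloor\kappa/\beta\rfloor$. If $\kappa<\beta$, then $v=0$. Otherwise, for $h\in\partial H$, the solution $v(\cdot+h)-v$ has growth exponent $\kappa-\beta$. By induction it equals $\ell(h)p$. The function $\ell$ is continuous and additive, hence linear. Since $v$ grows sublinearly, $\ell=0$. Thus $v$ depends only on $y_n$, and the first case applies. ∎

**Proposition 3.2.** *The map $v\mapsto(L_0v,v(e_n))$ is an isomorphism $X\to Y\times\mathbb C$. Moreover, with $C$ independent of $q\in H$,*
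$$\|v\|_{X_q}\le C\big(\|L_0v\|_{Y_q}+|v(q)|\big).\tag{3.2}$$

*Proof.* By scaling, it suffices to prove (3.2) for $q=e_n$. Suppose that $\|v_k\|_X=1$ while $\|L_0v_k\|_Y+|v_k(e_n)|\to0$. By (2.4), there are points $q^k$ with $|v_k(q^k)|\ge c_0\,\omega(q^k)$, for some $c_0>0$. The functions $\tilde v_k=v_k\circ T_{q^k}/\omega(q^k)$ satisfy
$$|\tilde v_k(y)|\le y_n^\beta\Big(\frac{1+|T_{q^k}y-e_n|}{1+|q^k-e_n|}\Big)^{\lambda-\beta}\le y_n^\beta(1+\varepsilon_k|y-e_n|)^{\lambda-\beta},$$
where $\varepsilon_k=q_n^k/(1+|q^k-e_n|)\le1$.

They are bounded in $X$, and $L_0\tilde v_k\to0$ locally uniformly in $H$. By Lemma 3.1, a subsequence converges locally uniformly to $ap$, with $|a|\ge c_0$. After passing to a further subsequence, one of three cases occurs.

* $\varepsilon_k\to0$. Then $|a|y_n^\mu\le y_n^\beta$, which fails for large $y_n$.
* $\inf\varepsilon_k>0$ and $q^k\to q\in H$. Then $v_k(e_n)\to0$ gives $ap(T_q^{-1}e_n)=0$, which is false.
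* $\inf\varepsilon_k>0$, $q_n^k\to\infty$ and $-((q^k)',0)/q_n^k\to z\in\partial H$. Then $|a|y_n^\mu\le y_n^\beta|y-z|^{\lambda-\beta}$. This fails at $y=z+re_n$ for small $r$, since $\lambda>\mu$.

This proves (3.2), and hence injectivity.

For surjectivity, first let $F\in Y$ have compact support in $H$. In each ball $D\Subset H$, the Lax–Milgram theorem gives a solution $v_D\in H^s(\mathbb R^n)$ of $L_0v_D=F$ that vanishes outside $D$. Here the drift form, when present, is bounded and antisymmetric on $H^{1/2}$.

By (3.1) and the weak comparison principle, $|v_D|\le C_F(y_n)_+^\beta$, independently of $D$. Letting $D$ exhaust $H$ and using (2.4), we obtain a solution $v\in X$. After subtracting $v(e_n)p$, we have $\|v\|_X\le C\|F\|_Y$ by (3.2).

For general $F\in Y$, choose $\chi_j\in C_c^\infty(H)$, eventually equal to $1$ on each compact subset of $H$, with $|\chi_j|+y_n|\nabla\chi_j|\le C$. The solutions with right sides $\chi_jF$ are bounded in $X$. A subsequence converges locally uniformly to a solution $v\in X$ of $L_0v=F$. Adding a multiple of $p$ prescribes $v(e_n)$. ∎

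Let $Q=B_1'\times(0,1)$.

**Proposition 3.3.** *Let $0<\varepsilon<\lambda-\mu$ and $\gamma=\lambda-\mu-\varepsilon$. There is $\delta_0>0$ such that the following hold for all $P\in\mathcal P$ with $\|P\|<\delta_0$.*

*(a) The map $v\mapsto((L_0+P)v,v(e_n))$ is an isomorphism $X\to Y\times\mathbb C$, with uniformly bounded inverse.*

*(b) The solution $\psi_P\in X$ of $(L_0+P)\psi_P=0$, $\psi_P(e_n)=1$, has no zeros in $H$, and*
$$C^{-1}y_n^{\mu+\varepsilon}\le|\psi_P(y)|\le Cy_n^{\mu-\varepsilon}\quad\text{in }Q.\tag{3.3}$$
*If $P$ preserves real functions, then $\psi_P>0$ in $H$.*

*(c) If $v\in X$ and $(L_0+P)v=F\in Z$, then $\rho=v/\psi_P$ satisfies*
$$|\rho-\rho(q)|_{2s+\alpha;q}\le C\,\frac{q_n^\lambda}{|\psi_P(q)|}\,\|F\|_Z\qquad(q\in H).\tag{3.4}$$
*It extends to an element of $C^\gamma(\overline Q)$, and the map $(P,F,v(e_n))\mapsto\rho\in C^\gamma(\overline Q)$ is holomorphic.*

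*Proof.* Part (a) follows from Proposition 3.2 by a Neumann series. The series also shows that the inverse is holomorphic in $P$. Absorbing $P$ in (3.2), we obtain, uniformly in $q$,
$$\|v\|_{X_q}\le C\big(\|(L_0+P)v\|_{Y_q}+|v(q)|\big).\tag{3.5}$$

Write $\psi=\psi_P$ and $p_q=p/p(q)$. Then $\|p_q\|_{X_q}=\|p\|_X$. Applying (3.5) to $\psi-\psi(q)p_q$ gives
$$\|\psi-\psi(q)p_q\|_{X_q}\le C\delta_0|\psi(q)|.\tag{3.6}$$
If $\psi(q)=0$, this forces $\psi\equiv0$, which is false. So $\psi$ has no zeros in $H$. If $P$ is real, then $\psi$ is real by uniqueness, and hence positive.

Evaluating (3.6) at $(q',q_n/2)$ gives
$$\Big|\frac{\psi(q',q_n/2)}{\psi(q)}-2^{-\mu}\Big|\le C\delta_0.$$
For small $\delta_0$, the modulus of this quotient lies between $2^{-\mu-\varepsilon}$ and $2^{-\mu+\varepsilon}$. By (3.6) with $q=e_n$, $|\psi|$ is comparable to $1$ on $B_1'\times[\frac12,1]$. Iteration gives (3.3).

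For (c), the function $v-\rho(q)\psi$ vanishes at $q$. By (3.5) and (2.2),
$$\|v-\rho(q)\psi\|_{X_q}\le Cq_n^\lambda\|F\|_Z.$$
By (3.6), $|\psi(q)/\psi|_{2s+\alpha;q}\le C$. Multiplying these estimates gives (3.4).

For $q\in Q$, the right side of (3.4) is at most $Cq_n^\gamma\|F\|_Z$. Since $\gamma<\min(1,2s)$, it follows that
$$|\rho(x)-\rho(y)|\le C|x-y|^\gamma\|F\|_Z$$
for $x,y\in Q$ with $|x-y|<x_n/2$. For other pairs, move both points vertically to height $\min(1,3|x-y|)$ and sum (3.4) over dyadic heights. The two new points are joined by a bounded number of balls $B_{q_n/2}(q)$. Since $\rho(e_n)=v(e_n)$, we conclude that
$$\|\rho\|_{C^\gamma(\overline Q)}\le C(\|F\|_Z+|v(e_n)|).$$

Finally, each value $\rho(y)$, $y\in Q$, is holomorphic in $(P,F,v(e_n))$. The $C^\gamma$ norm is locally bounded, and is equivalent to a supremum of moduli of linear combinations of such values. Cauchy's inequalities for these combinations show that the Taylor series along complex lines converge in $C^\gamma(\overline Q)$. A locally bounded map that is holomorphic on complex lines is holomorphic. ∎

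## 4. Proof of Theorem 1

Take $x_0=0$ and $\nu=e_n$. Let $b_0=b(0)$ if $s=1/2$, and $b_0=0$ otherwise. Decrease $\beta$ in (R0) so that $\beta<\mu$. Choose $\varepsilon\in(0,\mu)$ so small that
$$\lambda:=2s-\varepsilon,\qquad\gamma:=\lambda-\mu-\varepsilon>0,\qquad\lambda-2\varepsilon>\tau.$$
Choose $\alpha$ as in (2.1).

In case (a) we refine these choices. We may assume $\sigma\notin\mathbb N$. Take $\varepsilon$ so small that $\theta<\sigma+\gamma$. Choose nonintegers $0<\kappa_1<\dots<\kappa_N<\sigma-1$ with
$$\kappa_1<\gamma,\qquad\kappa_{j+1}<\kappa_j+\gamma,\qquad\theta<1+\kappa_N+\gamma.\tag{4.1}$$
Then take $\alpha$ so small that $\kappa_j+\alpha<\min(\lceil\kappa_j\rceil,\sigma-1)$ for all $j$.

### Step 1. Localization

Let $w=\eta_0(u-\varphi)$, where $\eta_0\ge0$ is a cutoff with small support, equal to $1$ near $0$. Then $0\le w\in C^{1+\beta}(\mathbb R^n)$. Near $0$ we have $Lw=f$ in $\{w>0\}$, where
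$$f(x)=-L\varphi(x)+\int(1-\eta_0(z))(u-\varphi)(z)K(z-x)\,dz.$$
In cases (a) and (b), $f$ is respectively $C^\sigma$ and $C^\infty$ near $0$.

In case (c), $f$ is analytic near $0$. Indeed, $K$ extends holomorphically to a conic neighbourhood of $\mathbb R^n\setminus\{0\}$, with the same decay. So the last integral is analytic. For $A\varphi$, fix a small $R>0$. The part of the integral over $|z-x|<R$ is analytic, as one sees by writing it with second differences. The rest is a constant multiple of $\varphi(x)$ minus
$$\int_{|\xi|>R}\varphi(x+\xi)K(\xi)\,d\xi=\int_{|z|>R}\varphi\big(z+\chi(z)x\big)\,K\big(z-(1-\chi(z))x\big)\,(1+x\cdot\nabla\chi(z))\,dz.$$
Here $\chi\in C_c^\infty(B_{2R})$ equals $1$ on $B_R$. The right side extends holomorphically to small complex $x$.

A dilation by a factor $R$ replaces $b,c$ by $R^{2s-1}b(R\,\cdot)$ and $R^{2s}c(R\,\cdot)$. Dilate with small $R$. Then cut off the graph function $g$, as well as $b-b_0$ and $c$, outside radius $5$. We may thus assume:

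* $\{w>0\}\cap B_5=\Omega\cap B_5$, where $\Omega=\{x_n>g(x')\}$ and $g(0)=0$;
* $Lw=f$ in $\Omega\cap B_5$, and $b,c,f$ have the stated regularity in $B_5$;
* $g$, $b-b_0$ and $c$ vanish outside radius $6$;
* $\|g\|_{C^1}+\|b-b_0\|_{C^{1+\alpha}}+\|c\|_{C^{1+\alpha}}$ is as small as we wish.

Put $W=(W_0,\dots,W_n)=(w,\nabla w)$. It vanishes on $\{w=0\}$. Applying (S) to difference quotients of $w$ shows that $W\in C^{2s+\alpha}_{\rm loc}(\Omega\cap B_5)$. There it solves
$$(A+b\cdot\nabla+M)W=(f,\nabla f),$$
where $(MW)_0=cW_0$ and $(MW)_i=cW_i+(\partial_ic)W_0+\sum_j(\partial_ib_j)W_j$.

Let $\eta\in C_c^\infty(B_4)$ equal $1$ on $B_3$, and set $U=\eta W$. In $\Omega$,
$$(A+b\cdot\nabla+M)U=F:=\eta\,(f,\nabla f)+(b\cdot\nabla\eta)W+[A,\eta]W.\tag{4.2}$$
The commutator is
$$[A,\eta]W=W\,A\eta-\int(\eta-\eta(\cdot+\xi))(W-W(\cdot+\xi))K(\xi)\,d\xi.\tag{4.3}$$
The product of the two differences has $C^\alpha$ norm at most $C\min(1,|\xi|^{1+\beta-\alpha})$. Since $1+\beta-\alpha>2s$, we get $F\in C^\alpha(\mathbb R^n)$. At infinity, $D^kF=O(|x|^{-n-2s-k})$.

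In $B_3$ the commutator equals $\int(1-\eta(z))W(z)K(z-x)\,dz$. Thus, in $B_3$, both $F$ and $M$ are $C^{\sigma-1}$, smooth or analytic, according to the case.

### Step 2. A family of flattenings

Fix $\vartheta\in C_c^\infty(B_1')$ with integral $1$. For $h$ in the Banach space $C^1_b=C^1_b(\mathbb R^{n-1})$, put
$$Eh(y)=\int h(y'+y_n\xi)\,\vartheta(\xi)\,d\xi.$$
Then $Eh(y',0)=h(y')$, and $|D^kEh|\le C_k|y_n|^{1-k}\|\nabla h\|_\infty$ for $k\ge1$. So
$$\Phi_0(y)=y+Eg(y)e_n$$
maps $H$ onto $\Omega$, and $\Phi_0-\mathrm{id}$ is small in $\mathcal D$.

Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Write $\chi_r=\chi(\cdot/r)$, and use the same notation for its restriction to $\partial H$. Let $r\in(0,\frac18)$, to be chosen later. For small $(t,h)\in\mathbb R^{n-1}\times C_b^1$, define
$$\Phi_{t,h}=\Phi_0+\chi_r\,(t,0)+\chi_{1/2}\,(Eh)\,e_n.$$
Then $\Phi_{t,h}-\mathrm{id}\in\mathcal D$ is a continuous affine function of $(t,h)$. Moreover, $\Phi_{t,h}=\Phi_0$ outside $B_{1/2}$, and $\Phi_{t,h}(\overline B_1)\subset B_2$.

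With $\Phi=\Phi_{t,h}$, set
$$P_{t,h}=A_\Phi-A+\big((D\Phi)^{-1}(b\circ\Phi)-b_0\big)\cdot\nabla.$$
The coefficient of $\nabla$ equals
$$((D\Phi)^{-1}-I)b_0+(D\Phi)^{-1}((b-b_0)\circ\Phi).$$
The first term occurs only when $s=1/2$, and the second is supported in $B_7$. By Lemma 2.1 and (2.5), both $P_{t,h}$ and multiplication by the entries of $M\circ\Phi$ are small in $\mathcal P$. Also $F\circ\Phi\in Z^{n+1}$. By Proposition 3.3(a) and a Neumann series, the system
$$(L_0+P_{t,h}+M\circ\Phi)V=F\circ\Phi,\qquad V(e_n)=U(\Phi_0(e_n))\tag{4.4}$$
has a unique solution $V\in X^{n+1}$. This solution is real.

Multiplication by a $C^\alpha$ function supported in $\overline B_7$ maps $X$ boundedly into $Z$, because $\lambda<2s$. We may therefore move $(M\circ\Phi)V$ to the right side and apply Proposition 3.3(c) to each component. We obtain
$$\rho(t,h):=(V_1,\dots,V_n)/\psi_{P_{t,h}}\in C^\gamma(\overline Q;\mathbb R^n).$$
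This quotient is a holomorphic function of the triple
$$(P_{t,h},\ M\circ\Phi_{t,h},\ F\circ\Phi_{t,h})\in\mathcal P\times C^\alpha\times Z^{n+1},\tag{4.5}$$
where the middle factor consists of matrices supported in $\overline B_7$.

The compositions of $b,M,F$ with $\Phi_{t,h}$ vary only in $B_{1/2}$, so we can apply (N) to them in $C^\alpha(\overline B_1)$. Together with Lemma 2.1 and (2.5), this shows that
$$(t,h)\mapsto\rho(t,h)\in C^\gamma(\overline Q)\ \text{ is smooth in case (b) and analytic in case (c).}\tag{4.6}$$

Now put
$$h_t(y')=g(y'+t\chi_r(y'))-g(y').$$
This function is supported in $B_r'$, and $h_t\to0$ in $C_b^1$ as $t\to0$. The homeomorphism $\Phi_t:=\Phi_{t,h_t}$ sends $(y',0)$ to the point of $\partial\Omega$ above $y'+t\chi_r(y')$. It therefore maps $\partial H$ onto $\partial\Omega$. Since $\Phi_t(e_n)=\Phi_0(e_n)\in\Omega$, it maps $H$ onto $\Omega$.

We have $|U|\le C\operatorname{dist}(\cdot,\Omega^c)^\beta$, and $U$ has compact support. Rescaling (S) thus gives $U\circ\Phi_t\in X^{n+1}$. By (4.2) and uniqueness, $U\circ\Phi_t$ is the solution of (4.4) for $h=h_t$. Hence
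$$(\nabla w)\circ\Phi_t=\psi_{P_{t,h_t}}\,\rho(t,h_t)\quad\text{in }Q.\tag{4.7}$$

### Step 3. The boundary identity

Fix $y'\in B_1'$. Let $x=\Phi_t(y',0)$ and $\mathbf n=(-\nabla g(x'),1)$, and let $\bar\rho$ be the value of $\rho(t,h_t)$ at $(y',0)$.

If $\xi\cdot\mathbf n>0$, a short open segment from $x$ in direction $\xi$ lies in $\Omega$. If also $\xi\cdot\bar\rho<0$, then (4.7) and the positivity of $\psi_{P_{t,h_t}}$ give $\partial_\xi w<0$ on a short such segment. This contradicts $w(x)=0$ and $w\ge0$. Thus $\xi\cdot\bar\rho\ge0$ whenever $\xi\cdot\mathbf n>0$, which means that
$$\bar\rho=\bar\rho_n\,(-\nabla g(x'),1),\qquad\bar\rho_n\ge0.\tag{4.8}$$

Suppose that $\rho(0,0)$ vanishes at the origin. Then (4.7) and (3.3) give
$$|\nabla w(x)|\le C|x|^{\gamma+\mu-\varepsilon}=C|x|^{\lambda-2\varepsilon}$$
near $0$. This contradicts (R2). Hence $\rho_n(0,0)>0$ on $\overline{B'_{r_0}}$, for some $r_0\in(0,\frac14)$ independent of $r$.

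For data (4.5) close to those at $(t,h)=(0,0)$, we can therefore define
$$R(t,h)=-\frac{(\rho_1,\dots,\rho_{n-1})(t,h)}{\rho_n(t,h)}\in C^\gamma\big(\overline{B'_{r_0}};\mathbb R^{n-1}\big).$$
By (4.8),
$$R(t,h_t)(y')=(\nabla g)(y'+t\chi_r(y')).\tag{4.9}$$
Taking $t=0$ shows that $g\in C^{1+\gamma}(\overline{B'_{r_0}})$.

### Step 4. Proof of (b) and (c)

We first construct a left inverse of the gradient with small norm. Let $\mathcal N$ be the fundamental solution of the Laplacian in $\mathbb R^{n-1}$. Let $\zeta\in C_c^\infty(B_2')$ equal $1$ on $B_1'$. For a vector field $G$ on $B_2'$, put
$$SG=\zeta\,\operatorname{div}\big(\mathcal N*[\zeta\,(G-G(e_1))]\big).$$
The Schauder estimate for the Newtonian potential gives $\|SG\|_{C^1}\le C[G]_{C^\gamma(B_2')}$. If $h\in C_c^{1+\gamma}(B_1')$, then $S\nabla h=h$.

For $2r<r_0$, define $S_rG=r\,\big(S[G(r\,\cdot)]\big)(\cdot/r)$. Then
$$\|S_rG\|_{C_b^1}\le Cr^\gamma\|G\|_{C^\gamma(B'_{r_0})},\qquad S_r\nabla h=h\quad\text{for }h\in C_c^{1+\gamma}(B_r').\tag{4.10}$$

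Consider
$$\mathcal G(t,h)=S_r\big[R(t,h)+(t\cdot R(t,h))\nabla_{y'}\chi_r-\nabla g\big].$$
By (4.6), this map from a neighbourhood of $(0,0)$ into $C_b^1$ is smooth in case (b) and analytic in case (c). For $h=h_t$, the expression in brackets equals $\nabla h_t$, by (4.9). Hence
$$\mathcal G(t,h_t)=h_t.$$

The map $h\mapsto R(0,h)$ does not depend on $r$. By (4.10),
$$\|D_h\mathcal G(0,0)\|_{C_b^1\to C_b^1}\le Cr^\gamma\|D_hR(0,0)\|_{C_b^1\to C^\gamma}\le\tfrac12$$
once $r$ is small. Fix such an $r$.

By the implicit function theorem in Banach spaces [De, §15], the solutions of $h=\mathcal G(t,h)$ near $(0,0)$ form the graph of a smooth, respectively analytic, function of $t$. Since $h_t\to0$ in $C_b^1$, this function is $t\mapsto h_t$. Evaluating at $y'=0$, we find that
$$t\mapsto h_t(0)=g(t)$$
is smooth, respectively analytic, near $0$. This proves (b) and (c).

### Step 5. Proof of (a)

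Let $\kappa$ be one of the $\kappa_j$, and suppose that $g\in C^{1+\kappa}(B'_{2r})$ for some $r<r_0/2$. By Step 3, this holds for $\kappa_1$. Write $\kappa=k+\iota$, with $k$ an integer and $0<\iota<1$. Recall that $\iota+\alpha<1$.

The map $t\mapsto h_t\in C_b^1$ is $C^\kappa$. Hence so is $t\mapsto\Phi_t-\mathrm{id}\in\mathcal D$. Since $g$ is Lipschitz, we also have $\|\Phi_t-\Phi_{\bar t}\|_\infty\le C|t-\bar t|$.

Let $G\in C^{\kappa+\alpha}(\overline B_2)$ and $j\le k$. On $\overline B_1$, the difference
$$D^jG\circ\Phi_t-D^jG\circ\Phi_{\bar t}$$
is $O(|t-\bar t|^{\iota+\alpha})$ in $L^\infty$ and $O(1)$ in $C^{\iota+\alpha}$. By interpolation it is $O(|t-\bar t|^\iota)$ in $C^\alpha$. The chain rule now shows that $t\mapsto G\circ\Phi_t\in C^\alpha(\overline B_1)$ is $C^\kappa$.

Apply this to $G=b,M,F$, and use Lemma 2.1. It follows that the triple (4.5), with $h=h_t$, is a $C^\kappa$ function of $t$. Since $R$ is holomorphic in this triple, (4.9) shows that
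$$t\mapsto\nabla g(\cdot+t)\in C^\gamma(B'_{r/2})$$
is $C^\kappa$. Differentiating $k$ times in $t$ gives
$$\|D^{k+1}g(\cdot+t)-D^{k+1}g\|_{C^\gamma(B'_{r/2})}\le C|t|^\iota.$$
So the second differences of $D^{k+1}g$ with step $t$ are $O(|t|^{\iota+\gamma})$, where $\iota+\gamma<2$. Therefore $g\in C^{1+\kappa'}$ near $0$ for every $\kappa'<\kappa+\gamma$. By (4.1), $N$ repetitions give $g\in C^\theta$ near $0$. ∎

## 5. Proof of Theorem 2

### (a) Regularity

Here $b_0=0$ and $\mu=s$. Take $\lambda=3s-1\in(s,2s)$. Choose $\beta,\alpha$ as in (2.1), and $\varepsilon>0$ with $\lambda-2\varepsilon>s$. Put $\gamma=\lambda-s-\varepsilon$.

The function $w=u-\varphi$ satisfies
$$Aw=f:=-A\varphi-b\cdot\nabla u-cu\quad\text{in }\{w>0\},\qquad f\in C^s(\mathbb R^n).$$
After a dilation, define $g,\Omega,\eta,\Phi_0$ as in Section 4. We cannot apply Proposition 3.3 to $\nabla w$ directly, since $\nabla f$ is only a distribution. We first subtract a correction that vanishes to order $\lambda$ on $\partial\Omega$.

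Let $f=f_0+\sum_{j\ge1}f_j$ be a Littlewood–Paley decomposition. For $j\ge1$ put $\Theta_j=A^{-1}\nabla f_j$. Since $\|f_j\|_\infty\le C2^{-js}$,
$$\|D^k\Theta_j\|_\infty\le C_k2^{j(k-\lambda)}\qquad(k\ge0).$$
Let $\delta=(\Phi_0^{-1})_n$. In $\Omega$, this function is comparable to the distance to $\partial\Omega$, and $|D^k\delta|\le C_k\delta^{1-k}$. Take a smooth function $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$\zeta_j=\zeta(2^j\delta),\qquad\Theta=\sum_{j\ge1}\zeta_j\Theta_j.$$
We have $|D^k\zeta_j|\le C_k2^{jk}$. Hence $\Theta\in C^\beta(\mathbb R^n)$ and $|\Theta|\le C\delta_+^\lambda$.

The function $W=\nabla w-\Theta$ satisfies, in the sense of distributions in $\Omega\cap B_5$,
$$AW=G:=\nabla f_0+\sum_{j\ge1}A\big((1-\zeta_j)\Theta_j\big).$$
Fix $x\in\Omega\cap B_5$ and $k\in\{0,1\}$. We bound the $k$-th derivatives of the $j$-th summand at $x$.

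* If $2^j\delta(x)\le4$, we use the global bound $C2^{j(2s+k-\lambda)}$.
* If $2^j\delta(x)>4$, then $(1-\zeta_j)\Theta_j$ vanishes on a ball about $x$ of radius comparable to $\delta(x)$. This gives the bound $C2^{-j\lambda}\delta(x)^{-2s-k}$.

Since $0<\lambda<2s$, summation yields $|D^kG|\le C\delta^{\lambda-2s-k}$.

Put $V=(\eta W)\circ\Phi_0$ and $P=A_{\Phi_0}-A$. By the last estimate and (4.3), $(A+P)V\in Z^n$. By rescaling (S), $V\in X^n$. Proposition 3.3 gives $\rho=V/\psi_P\in C^\gamma(\overline Q)$, and in $Q$,
$$(\nabla w)\circ\Phi_0=\psi_P\,\rho+O(y_n^\lambda)=\psi_P\,\big(\rho+O(y_n^\gamma)\big).$$
The argument of Step 3 now applies with $t=0$. It gives
$$\rho=\rho_n\,(-\nabla g,1)\ \text{ on }B_1',\qquad\rho_n(0)>0.\tag{5.1}$$
In particular, $g\in C^{1+\gamma}$ near $0$.

We now use the Hopf lemma in $C^{1+\gamma}$ domains; see [RS2] and [FR2, §2.6]. It states that a function which is nonnegative in $\mathbb R^n$, and positive and $A$-harmonic in such a domain, is locally bounded below by a positive multiple of the $s$-th power of the distance to the boundary.

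Applied to $\psi_P\circ\Phi_0^{-1}$, it gives $\psi_P\ge c_0y_n^s$ near $0$. So the right side of (3.4) is $O(q_n^{\lambda-s})=O(q_n^{2s-1})$ near $0$. The dyadic summation in the proof of Proposition 3.3 gives $\rho\in C^{2s-1}$ up to the boundary near $0$. By (5.1), $\nabla g\in C^{2s-1}$ near $0$. ∎

### (b) Optimality

Let $A=(-\Delta)^s$, let $\Omega$ be a bounded $C^{2s}$ domain, and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. Whitney's extension theorem gives a regularized signed distance $\delta\in C^{2s}(\mathbb R^n)$ with these properties:

* $\delta$ is positive in $\Omega$, negative outside $\overline\Omega$, and constant near infinity;
* $|\nabla\delta|=1$ on $\partial\Omega$;
* $\delta$ is smooth off $\partial\Omega$, with $|D^k\delta|\le C_kd^{2s-k}$ for $k\ge2$.

Put $w=\delta_+^{1+s}$. Since $|D^2w|\le Cd^{s-1}$, we have $w\in C^{1+s}(\mathbb R^n)$. In particular, $Aw$ is continuous.

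We estimate $\nabla Aw=(1+s)A(\delta_+^s\nabla\delta)$ by comparison with a half-space solution, as in [RS2]. Fix $x\notin\partial\Omega$ close to $\partial\Omega$, write $d=d(x)$, and put
$$\ell(z)=\delta(x)+\nabla\delta(x)\cdot(z-x),\qquad\mathcal E=\delta_+^s\nabla\delta-\ell_+^s\nabla\delta(x).$$
We have three estimates.

* On $B_{c_0d}(x)$, for a small $c_0>0$, the bounds on $\delta$ give $|D^2\mathcal E|\le Cd^{3s-3}$. Also $\mathcal E(x)=0$.
* For $c_0d\le R\le1$, the mean of $|\mathcal E|$ on $B_R(x)$ is at most $CR^{3s-1}$. Indeed, on this ball $|\delta|\le CR$, $|\nabla\delta-\nabla\delta(x)|\le CR^{2s-1}$, and
$$|\delta_+^s-\ell_+^s|\le|\delta-\ell|\,|\ell|^{s-1}\le CR^{2s}|\ell|^{s-1}.$$
The mean of $|\ell|^{s-1}$ is at most $CR^{s-1}$.
* For $|z-x|\ge1$, we have $|\mathcal E(z)|\le C|z-x|^s$.

Summing over dyadic annuli gives $|A\mathcal E(x)|\le Cd^{s-1}$.

In one dimension, $(-\partial_t^2)^st_+^s$ equals $0$ for $t>0$ and $-k_s|t|^{-s}$ for $t<0$, where $k_s>0$. Therefore, near $\partial\Omega$,
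$$\nabla Aw=-(1+s)k_s\,|\nabla\delta|^{2s}|\delta|^{-s}\,\nabla\delta\;\mathbf 1_{\{\delta<0\}}+O(d^{s-1}).$$
Let $\chi\ge0$ be a cutoff supported close to $\partial\Omega$ and equal to $1$ near it. With $\delta_-=\max(-\delta,0)$, define
$$\Lambda=\frac{1+s}{1-s}\,k_s\,\chi\,|\nabla\delta|^{2s}\,\delta_-^{1-s},\qquad f=Aw-\Lambda.$$
The singular terms in $\nabla f$ cancel, and $|D^2\delta|\,\delta_-^{1-s}=O(d^{s-1})$. So $f$ is continuous, and $|\nabla f|\le Cd^{s-1}$ near $\partial\Omega$. Away from $\partial\Omega$, both $f$ and $\nabla f$ are bounded. It follows that $f\in C^s(\mathbb R^n)$.

Finally, set
$$\varphi=-(A+1)^{-1}(f+w)\in C^{3s}(\mathbb R^n),\qquad u=\varphi+w\in C^{1+s}(\mathbb R^n).$$
Then $(A+1)u=\Lambda$, which is nonnegative and vanishes in $\Omega$. Also $u-\varphi=\delta_+^{1+s}$. Thus $u$ solves (1.1), and $\{u>\varphi\}=\Omega$. ∎

## References

Statement numbers for [GPPS], [FR1] and [CRS] refer to the arXiv versions.

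[AC] I. Athanasopoulos, L. Caffarelli, *A theorem of real analysis and its application to free boundary problems*, Comm. Pure Appl. Math. 38 (1985).

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[AR] N. Abatangelo, X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020); arXiv:1909.10339.

[CRS] L. Caffarelli, X. Ros-Oton, J. Serra, *Obstacle problems for integro-differential operators: regularity of solutions and free boundaries*, Invent. Math. 208 (2017); arXiv:1601.05843.

[CSS] L. Caffarelli, S. Salsa, L. Silvestre, *Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian*, Invent. Math. 171 (2008).

[De] K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.

[DS] D. De Silva, O. Savin, *Boundary Harnack estimates in slit domains and applications to thin free boundary problems*, Rev. Mat. Iberoam. 32 (2016).

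[FR1] X. Fernández-Real, X. Ros-Oton, *The obstacle problem for the fractional Laplacian with critical drift*, Math. Ann. 371 (2018); arXiv:1610.04200.

[FR2] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024; arXiv:2411.12455.

[GPPS] N. Garofalo, A. Petrosyan, C. A. Pop, M. Smit Vega Garcia, *Regularity of the free boundary for the obstacle problem for the fractional Laplacian with drift*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017); arXiv:1509.06228.

[JN] Y. Jhaveri, R. Neumayer, *Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian*, Adv. Math. 311 (2017); arXiv:1606.01222.

[KPS] H. Koch, A. Petrosyan, W. Shi, *Higher regularity of the free boundary in the elliptic Signorini problem*, Nonlinear Anal. 126 (2015).

[KRS] H. Koch, A. Rüland, W. Shi, *Higher regularity for the fractional thin obstacle problem*, New York J. Math. 25 (2019); arXiv:1605.06662.

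[Ku] T. Kukuljan, *The fractional obstacle problem with drift: higher regularity of free boundaries*, J. Funct. Anal. 281 (2021); arXiv:2011.09343.

[Ma] R. Mazzeo, *Elliptic theory of differential edge operators I*, Comm. Partial Differential Equations 16 (1991).

[RS1] X. Ros-Oton, J. Serra, *Regularity theory for general stable operators*, J. Differential Equations 260 (2016).

[RS2] X. Ros-Oton, J. Serra, *Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains*, Ann. Mat. Pura Appl. 196 (2017).

[Ta] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
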